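\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\def\Var{\mathrm{Var}}
\def\Nov{\mathrm{Nov}}
\def\Com{\mathrm{Com}}
\def\white{\mathbin{\bigcirc}}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\Res}{Res}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title[A Short Proof of the Weight Criterion]{A Short Proof of the Weight Criterion for 2-Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolesnikov and Sartayev proved that the Hadamard product of the Novikov operad with a binary operad $\Var$ equals their Manin white product exactly when $\Var$ governs a 2-variety. We give a short proof of this theorem which involves no rewriting of monomials. In a 2-variety, the elements that multiply a given subspace into itself form a subalgebra. Two applications of this fact split the free differential algebra into a sum of two subalgebras, and the theorem follows by comparing weights. We also prove the equivalence with the Dong property directly, without Koszul duality.
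\end{abstract}

\maketitle

\section{Introduction}

Novikov algebras are defined by the left symmetry and right commutativity of a bilinear product:
\begin{gather*}
(x\circ y)\circ z-x\circ(y\circ z)=(y\circ x)\circ z-y\circ(x\circ z),\\
(x\circ y)\circ z=(x\circ z)\circ y.
\end{gather*}
They originate in the study of Hamiltonian operators \cite{GD} and of Poisson brackets of hydrodynamic type \cite{BN}. The basic example is a commutative associative algebra with a derivation $a\mapsto a'$ and the product $a\circ b=ab'$. Dzhumadil'daev and L\"ofwall \cite{DL} realized the free Novikov algebra in this way. It consists of the differential polynomials of weight $-1$, where the $s$th derivative of a variable has weight $s-1$.

The products $ab'$ and $a'b$ make sense in a differential algebra over any binary operad $\Var$. By \cite{KSO}, their identities are described by the Manin white product $\Nov\white\Var$. One says that the \emph{weight criterion} holds for $\Var$ if these products generate all differential $\Var$-polynomials of weight $-1$ from the variables. As observed in \cite{KMS}, this amounts to the equality of $\Nov\white\Var$ and the Hadamard product $\Nov\otimes\Var$. The criterion was verified for associative algebras in \cite{SK} and for Novikov algebras in \cite{KMS}.

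Kolesnikov and Sartayev \cite[Theorem~1, Corollary~5]{KS} settled the general case. The weight criterion holds if and only if $\Var$ is a 2-variety, that is, the square of an ideal of a $\Var$-algebra is always an ideal. Both conditions are also equivalent to the validity of the Dong Lemma over $\Var$-algebras.

The main part of their proof is a rewriting procedure. One induction transforms a monomial so that a variable is multiplied directly by a derivative of a variable. This subword is then expanded by a binomial formula over an enlarged alphabet. A second induction, on a polynomial-valued potential from \cite{SK} and over all alphabets at once, shows that the procedure terminates. The earlier argument for $\Var=\Nov$ \cite[Proposition~3.4]{KMS} has the same plan, with the degree and the number of underived letters in place of the potential. The converse is obtained in \cite{KS} from a table of relations in $\Nov(3)$, and the statement on the Dong Lemma from the Koszul dual criterion of \cite{KSDong}.

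The purpose of this note is to prove the same result by a simpler method. Let $D$ be the space generated from the variables by the products $ab'$ and $a'b$. We show that the whole free differential algebra is the sum of the subalgebra generated by $D$ and the subalgebra generated by the derivatives of $D$. The only elements of weight $-1$ in this sum are those of $D$, which is the weight criterion (Theorem~\ref{thm:Main}). No order on monomials, change of alphabet, or termination argument is needed. For the converse, it suffices to notice that a second derivative is never the outer factor in a cubic expression built from $ab'$ and $a'b$. The Dong property is treated in Theorem~\ref{thm:Dong}, where one explicit triple of distributions gives the necessity.

The model for our argument is the proof of the triangular decomposition of a Kac--Moody algebra \cite[Theorem~1.2]{KacLie}, where a sum of subalgebras containing the generators is seen to be closed under multiplication. The only external result we use is the realization of free Novikov algebras from \cite{DL}. It serves only to translate the weight criterion into the language of Manin products.

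\section{Preliminaries on binary operads}\label{sec:Prelim}

We work in the setting of \cite{KS}. The field $\Bbbk$ has characteristic~$0$, algebras are non-unital, and $\Var$ is a binary operad: $\Var(1)=\Bbbk$, and $\Var$ is generated by the finite-dimensional space $\Var(2)$. Relations of any degree are allowed. The same symbol denotes the variety of $\Var$-algebras. The \emph{quadratic part} $\Var_q$ is generated by $\Var(2)$ subject only to the relations of $\Var$ in arity~$3$.

The Hadamard product $\Nov\otimes\Var$ has components $\Nov(n)\otimes\Var(n)$, with compositions and permutations acting on both factors. The white product $\Nov\white\Var$ is its sub-operad generated by the component of arity~$2$ \cite{GK}.

The free algebra $\Var\langle Y\rangle$ is graded by the degrees in the individual letters of $Y$. The component spanned by the products of $n$ given distinct letters is a copy of $\Var(n)$.

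The following notation handles all operations at once. For subsets $P,Q$ of a $\Var$-algebra, put
\[
P\cdot Q=\operatorname{span}\{\mu(p,q)\mid \mu\in\Var(2),\ p\in P,\ q\in Q\}.
\]
Elements are treated as one-element subsets, so $a\cdot b$ is a subspace. Since $\Var(2)$ contains the opposite of each of its operations, we always have
\[
P\cdot Q=Q\cdot P.
\]
We write $\alg(P)$ for the $\Var$-subalgebra generated by $P$.

\section{Derived algebras and the Hadamard product}\label{sec:Derived}

For a set $X$, let $X^{(\omega)}=\{x^{(s)}\mid x\in X,\ s\ge0\}$, where $x^{(0)}=x$. The free differential $\Var$-algebra on $X$ is $F=\Var\langle X^{(\omega)}\rangle$ with the derivation $a\mapsto a'$ that sends $x^{(s)}$ to $x^{(s+1)}$. The \emph{derived operations} are $\mu(a,b')$ and $\mu(a',b)$, $\mu\in\Var(2)$. The free derived algebra $D=D\Var\langle X\rangle$ is generated by $X$ under these operations. In our notation, $D$ is the smallest subspace of $F$ such that
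\[
X\subseteq D,\qquad D\cdot D'\subseteq D.
\]

Giving the letter $x^{(s)}$ the weight $s-1$ defines a grading $F=\bigoplus_{k\in\mathbb Z}F_k$ with
\[
F_k\cdot F_l\subseteq F_{k+l},\qquad (F_k)'\subseteq F_{k+1}.
\]
Hence $D\subseteq F_{-1}$. The weight criterion is the assertion that $D=F_{-1}$ for every $X$.

\begin{proposition}[\cite{DL}]\label{prop:DL}
For the operad $\Var=\Com$ of commutative associative algebras, the space $F_{-1}$ with the product $a\circ b=ab'$ is the free Novikov algebra on $X$.
\end{proposition}

The next statement is known \cite[Lemma~3.1, Remark~3.3]{KMS}; see also \cite[Proposition~2]{KS}. We include the argument for completeness.

\begin{proposition}\label{prop:Dictionary}
The weight criterion holds for $\Var$ if and only if $\Nov\white\Var=\Nov\otimes\Var$.
\end{proposition}

\begin{proof}
Take $X=\{x_1,x_2,\dots\}$. Let $W(n)$ consist of the elements of $F_{-1}$ that are multilinear in $x_1,\dots,x_n$, a letter $x_i^{(s)}$ being counted as an occurrence of $x_i$. These spaces form an operad $W$ under substitution of differential polynomials. For $f\in\Var(n)$, put
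\[
[t_1^{s_1}\cdots t_n^{s_n};f]=f(x_1^{(s_1)},\dots,x_n^{(s_n)}),
\]
and define $[p;f]$ for all $p\in\Bbbk[t_1,\dots,t_n]$ by linearity. The grading of $F$ by letters shows that $p\otimes f\mapsto[p;f]$ is an isomorphism of $S_n$-modules $H(n)\otimes\Var(n)\to W(n)$, where $H(n)$ is the space of homogeneous polynomials of degree $n-1$.

For $g\in\Var(m)$, the Leibniz rule reads $[q;g]'=[(t_1+\dots+t_m)q;g]$. Therefore, substitution into the $i$th argument is given by
\begin{gather*}
[p;f]\circ_i[q;g]=[p\circ_i q;\,f\circ_i g],\\
p\circ_i q=p(t_1,\dots,t_i+\dots+t_{i+m-1},\dots,t_{n+m-1})\,q(t_i,\dots,t_{i+m-1}).
\end{gather*}
The second formula does not depend on $\Var$. Taking $\Var=\Com$ and using Proposition~\ref{prop:DL}, we see that $H$ with these compositions is the operad $\Nov$. Hence $W\cong\Nov\otimes\Var$ for every $\Var$.

The space $W(2)$ is spanned by the derived operations, so the sub-operad it generates has components $D\cap W(n)$. Thus $\Nov\white\Var=\Nov\otimes\Var$ means that $W(n)\subseteq D$ for all $n$. This is the multilinear case of the weight criterion. It implies the general case: every monomial of weight $-1$ is obtained from a multilinear one by substituting variables for variables, and such substitutions respect the derived operations.
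\end{proof}

\section{On the weight criterion and 2-varieties}\label{sec:Weight}

\begin{theorem}[{\cite[Theorem~1]{KS}}]\label{thm:Main}
For a binary operad $\Var$, conditions {\rm(i)} and {\rm(ii)} below are equivalent:
\begin{itemize}
\item[(i)] $\Nov\white\Var=\Nov\otimes\Var$;
\item[(ii)] in $\Var(3)$ one has
\begin{equation}\label{eq:Cubic}
(x_1\cdot x_2)\cdot x_3\subseteq x_1\cdot(x_2\cdot x_3)+x_2\cdot(x_1\cdot x_3).
\end{equation}
\end{itemize}
\end{theorem}

The three spaces in \eqref{eq:Cubic} are spanned by the monomials with outer factor $x_3$, $x_1$, and $x_2$, respectively. So \eqref{eq:Cubic} is precisely condition~(ii) of \cite[Theorem~1]{KS}. It is a family of identities, and any three elements of a $\Var$-algebra may be substituted into it.

\begin{proof}
By Proposition~\ref{prop:Dictionary}, we may replace (i) with the weight criterion.

(i) $\Rightarrow$ (ii).
Let $X=\{x_1,x_2,x_3\}$. The space $(x_1\cdot x_2)\cdot x_3''$ has weight $-1$, so it lies in the part of $D$ of degree~$3$, which is
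\[
(X\cdot X')\cdot X'+(X\cdot X')'\cdot X.
\]
Here every outer factor belongs to $X\cup X'$, and so differs from $x_3''$. Projecting onto the component of $F$ spanned by the products of the letters $x_1,x_2,x_3''$, we get
\[
(x_1\cdot x_2)\cdot x_3''\subseteq x_1\cdot(x_2\cdot x_3'')+x_2\cdot(x_1\cdot x_3'').
\]
These three letters are free generators of the $\Var$-algebra $F$, so this is \eqref{eq:Cubic}.

(ii) $\Rightarrow$ (i).
We use \eqref{eq:Cubic} only through the following lemma. For Lie algebras, it is the familiar fact that the normalizer of a subspace is a subalgebra.

\begin{lemma}\label{lem:Normalizer}
Assume \eqref{eq:Cubic}. If a subset $P$ and a subspace $M$ of a $\Var$-algebra satisfy $P\cdot M\subseteq M$, then $\alg(P)\cdot M\subseteq M$.
\end{lemma}

\begin{proof}
The elements $a$ with $a\cdot M\subseteq M$ form a subspace containing $P$. It is a subalgebra, since for two such elements $a,b$ we have
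\[
(a\cdot b)\cdot M\subseteq a\cdot(b\cdot M)+b\cdot(a\cdot M)\subseteq M.\qedhere
\]
\end{proof}

Let $X$ be any set, and put
\[
E=D'+D''+\cdots,\qquad L=\alg(D),\qquad U=\alg(E).
\]
Since $E'\subseteq E$, the Leibniz rule gives $U'\subseteq U$, and so $(D+U)'\subseteq U$. We first note that
\begin{equation}\label{eq:DE}
D\cdot E\subseteq D+U.
\end{equation}
Indeed, $D\cdot D'\subseteq D$, and if $D\cdot D^{(s)}\subseteq D+U$ for some $s\ge1$, then
\[
D\cdot D^{(s+1)}\subseteq(D\cdot D^{(s)})'+D'\cdot D^{(s)}\subseteq U.
\]

By \eqref{eq:DE} and $E\cdot U\subseteq U$, Lemma~\ref{lem:Normalizer} applies to $P=E$, $M=D+U$. It gives
\begin{equation}\label{eq:DU}
D\cdot U\subseteq D+U.
\end{equation}
By \eqref{eq:DU} and $D\cdot L\subseteq L$, the lemma applies again to $P=D$, $M=L+U$. It gives
\[
L\cdot U\subseteq L+U.
\]
Hence $L+U$ is a subalgebra. It contains $X^{(\omega)}$, so $F=L+U$.

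It remains to compare weights. Since $D\subseteq F_{-1}$, derivatives of elements of $D$ have non-negative weight, and products of two or more elements of $D$ have weight at most $-2$. Thus
\begin{equation}\label{eq:Weights}
U\subseteq\bigoplus_{k\ge0}F_k,\qquad L\subseteq D\oplus\bigoplus_{k\le-2}F_k.
\end{equation}
The component of weight $-1$ of the equality $F=L+U$ is therefore $F_{-1}=D$.
\end{proof}

The equality $F=L+U$ and \eqref{eq:Weights} also describe the other weights.

\begin{corollary}
If \eqref{eq:Cubic} holds, then the $\Var$-algebra $\bigoplus_{k<0}F_k$ is generated by $D$, and the $\Var$-algebra $\bigoplus_{k\ge0}F_k$ is generated by the spaces $D^{(s)}$, $s\ge1$.
\end{corollary}

\begin{remark}
The deduction of $F_{-1}=D$ from \eqref{eq:Cubic} does not use Proposition~\ref{prop:DL}, the characteristic of $\Bbbk$, the finiteness of $\dim\Var(2)$, or the freeness of $F$. It applies to any $\mathbb Z$-graded $\Var$-algebra with a derivation of weight~$1$ which is generated, as a differential algebra, by a set $X$ of elements of weight $-1$.
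\end{remark}

Recall that $\Var$ is a \emph{2-variety} if $J\cdot J$ is an ideal whenever $J$ is an ideal of a $\Var$-algebra. The following description and its proof are classical; see \cite{Anderson} for one operation and \cite[Proposition~3]{KS} for several.

\begin{proposition}\label{prop:TwoVariety}
Each of the varieties $\Var$ and $\Var_q$ is a 2-variety if and only if \eqref{eq:Cubic} holds in $\Var(3)$.
\end{proposition}

\begin{proof}
Condition \eqref{eq:Cubic} is the same for $\Var$ and $\Var_q$, so it is enough to treat $\Var$. If it holds and $J$ is an ideal of $A$, then $(J\cdot J)\cdot A\subseteq J\cdot(J\cdot A)\subseteq J\cdot J$.

Conversely, let $J$ be the ideal of $\Var\langle x_1,x_2,x_3\rangle$ spanned by the monomials that involve $x_1$ or $x_2$. The component of $J\cdot J$ in $\Var(3)$ is the right-hand side of \eqref{eq:Cubic}. If $J\cdot J$ is an ideal, it contains the left-hand side.
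\end{proof}

\section{On the Dong Lemma}\label{sec:Dong}

Let $A$ be a $\Var$-algebra. Formal distributions $a,b\in A[[z,z^{-1}]]$ are mutually \emph{local} if, for some $N\ge0$,
\[
(w-z)^N\mu(a(w),b(z))=0\quad\text{for all }\mu\in\Var(2).
\]
Their \emph{conformal products} are the distributions
\[
\mu_{(n)}(a,b)(z)=\Res_w\,(w-z)^n\mu(a(w),b(z)),\qquad \mu\in\Var(2),\ n\ge0,
\]
where $\Res_w$ takes the coefficient of $w^{-1}$. Following \cite{KSDong}, we call $\Var$ a \emph{Dong operad} if, for all pairwise local $a,b,c$ over any $\Var$-algebra, every $\mu_{(n)}(a,b)$ is local with $c$.

The next statement is obtained in \cite{KS} by dualizing the criterion of \cite{KSDong}. We prove it directly. The ``if'' part is the usual proof of the Dong Lemma \cite{KacVA}, with \eqref{eq:Cubic} in place of the Jacobi identity.

\begin{theorem}\label{thm:Dong}
A binary operad $\Var$ is a Dong operad if and only if \eqref{eq:Cubic} holds.
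\end{theorem}

\begin{proof}
Assume \eqref{eq:Cubic}, and let $a,b,c$ be pairwise local with a common exponent $N$. For $\mu,\nu\in\Var(2)$, the series
\[
T=\nu\bigl(\mu(a(w),b(z)),c(v)\bigr)
\]
is annihilated by $(z-w)^N$. By \eqref{eq:Cubic}, it is a linear combination of products in which $c(v)$ is first multiplied by $b(z)$ or by $a(w)$. Hence it is also annihilated by $(z-v)^N(w-v)^N$. Each term in the binomial expansion of
\[
(z-v)^{3N}=(z-v)^N\bigl((z-w)+(w-v)\bigr)^{2N}
\]
is divisible by one of these two polynomials, so $(z-v)^{3N}T=0$. Multiplying by $(w-z)^n$ and applying $\Res_w$ shows that $\mu_{(n)}(a,b)$ is local with $c$.

Conversely, let $\Var$ be a Dong operad. Let $B$ be the quotient of $\Var\langle x_1,x_2,x_3\rangle$ by the ideal generated by the spaces $x_i\cdot x_3$, $i=1,2,3$. The component of this ideal in $\Var(3)$ is the right-hand side of \eqref{eq:Cubic}. So we have to show that $(x_1\cdot x_2)\cdot x_3=0$ in $B$.

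Put $e(z)=\sum_{n\in\mathbb Z}t^nz^{-n-1}$. Over the $\Var$-algebra $B\otimes\Bbbk[t,t^{-1}]$, consider the distributions
\[
a(z)=x_1e(z),\qquad b(z)=x_2e(z),\qquad c(z)=x_3.
\]
Since $ze(z)=te(z)$, we have $(w-z)e(w)e(z)=0$. Moreover, the products of $c$ with $a$, $b$, $c$ vanish. Hence the three distributions are pairwise local. As $\mu_{(0)}(a,b)(z)=\mu(x_1,x_2)e(z)$, the Dong property gives
\[
(z-v)^N\,\nu(\mu(x_1,x_2),x_3)\,e(z)=0
\]
for all $\mu,\nu\in\Var(2)$ and a suitable $N$. The coefficient of $v^Nz^{-1}$ yields $\nu(\mu(x_1,x_2),x_3)=0$ in $B$, as required.
\end{proof}

Theorems~\ref{thm:Main} and~\ref{thm:Dong}, with Propositions~\ref{prop:Dictionary} and~\ref{prop:TwoVariety}, now give the full list of equivalences. For the Dong property of $\Var_q$, recall that \eqref{eq:Cubic} is the same for $\Var$ and $\Var_q$.

\begin{corollary}[{\cite[Corollary~5]{KS}}]
For every binary operad $\Var$, each of the following statements is equivalent to \eqref{eq:Cubic}:
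\begin{itemize}
\item[(i)] $\Var$ satisfies the weight criterion;
\item[(ii)] $\Nov\white\Var=\Nov\otimes\Var$;
\item[(iii)] $\Var$, or equivalently $\Var_q$, is a 2-variety;
\item[(iv)] $\Var$, or equivalently $\Var_q$, is a Dong operad.
\end{itemize}
\end{corollary}

\end{document}
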